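\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Fluctuations with conductances]{Nonequilibrium fluctuations of
gradient exclusion processes with arbitrary conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a gradient exclusion process with speed change on a circle of $N$
sites, with any conductances whose total resistance is of order $N$. We prove
a Boltzmann--Gibbs principle out of equilibrium, with an error of order
$N^{1/3}$ and exponential tails, which is uniform in the conductances and
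requires no entropy bound on the initial state. We deduce the central limit
theorem and moderate deviations around the solution of
$\partial_t\rho=(d/du)(d/dW)\Phi(\rho)$, for every strictly increasing $W$
and every continuous initial profile. The limit is an Ornstein--Uhlenbeck
process whose noise, at each jump of $W$, depends on the densities on both
sides of the jump.
\end{abstract}

\maketitle

\section{Introduction}

The law of large numbers for one-dimensional exclusion processes with
degenerate conductances has been known for some time \cite{fjl,fl}. Let $W$ be
strictly increasing, and give the bond $\{x,x+1\}$ the resistance
$N[W((x+1)/N)-W(x/N)]$. Franco and Landim \cite{fl} showed that the density of
a gradient exclusion process in this medium converges to the solution of
\begin{equation}\label{hydro}
\partial_t\rho\;=\;\frac{d}{du}\frac{d}{dW}\Phi(\rho)\;.
\end{equation}
The function $W$ may have a dense set of jumps, and then so does, in general,
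the solution.

The corresponding central limit theorem has been obtained in two situations.
The first is equilibrium \cite{j,fsv}. The second is the simple exclusion
process, for which $\Phi$ is linear and the correlations solve closed
equations: see \cite{jl} for elliptic random conductances and \cite{efgnt} for
one slow bond. Moderate deviations with one slow bond are studied in
\cite{xz}, again for linear $\Phi$.

Out of equilibrium and without duality the problem is difficult even in a
homogeneous medium. Chang and Yau \cite{cy} solved it for the one-dimensional
Ginzburg--Landau model. Jara and Menezes \cite{jm} treated weakly asymmetric
exclusion in dimension $d\le3$, and Landim and Sethuraman \cite{ls} recently
treated gradient exclusion with speed change in $d\le 3$. The last two works
bound the entropy of the process relative to a product measure with a smooth
profile. Equation \eqref{hydro} provides no such profile. Moreover, a few
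sites enclosed between two very slow bonds need not be close to any product
state.

In this article we prove the nonequilibrium central limit theorem for every
$W$ and every continuous initial profile, which is the generality of the law
of large numbers in \cite{fl}. All strictly positive gradient rates of finite
range which are reversible for the Bernoulli measures are allowed. The
fluctuations converge to the solution of
\begin{equation}\label{spde}
\partial_tY\;=\;\frac{d}{du}\frac{d}{dW}\big[\Phi'(\rho)Y\big]
\;-\;\frac{d}{du}\Big[\sqrt{\mf q\big(\rho(u-),\rho(u+)\big)}\;\dot B\Big]\;,
\end{equation}
where $\dot B$ is a white noise relative to $dt\,dW$ and $\mf q$ is an
explicit polynomial. The result covers ergodic resistances with only a first
moment, as well as resistances attracted to a stable law of index less than
one. Even when $W(u)=u$ it improves on the one-dimensional case of \cite{ls}:
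there is no entropy assumption, the profile need not be smooth and may take
the values $0$ and $1$, and the convergence holds in the Skorohod topology.

The main step is Theorem \ref{tbg}, a Boltzmann--Gibbs principle valid for
each $N$, each initial configuration and each choice of conductances, with a
constant which depends on the medium only through its total resistance. Its
proof rests on two observations. First, the circle can be cut into
$O(N^{1/3})$ blocks whose length and resistance are both $O(N^{2/3})$. Inside
these blocks a local function can be replaced by its mean at a total cost
$N^{1/3}$, plus a term proportional to the square of the derivative of that
mean. Second, the generator applied to the microscopic $H^{-1}$ distance
between the configuration and the solution is bounded by a sum of local
functions whose means vanish to second order at the solution, because the
It\^o term cancels exactly. The replacement therefore closes on itself, and
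no regularity of the solution is used.

Several ingredients come from earlier work. The $H^{-1}$ norm appears in
\cite{cy} and in the two-scale method \cite{govw,dmow}; our exponent $1/3$ is
the one found in \cite{dmow} for the homogeneous Ginzburg--Landau model.
Replacement by successive doubling of boxes is due to Gon\c calves and Jara
\cite{gj}, and multiscale schemes are also central in \cite{jm,ls}.
Superexponential estimates go back to \cite{kov}, and test functions corrected
by the medium are used in \cite{jl,fjl}.

\section{Notation and Results}

Let $\bb T_N=\bb Z/N\bb Z$ and $\bb T=\bb R/\bb Z$. Denote by $\tau_x$ the
translations of configurations $\eta\in\{0,1\}^{\bb T_N}$, and by $\nu_\alpha$
the Bernoulli product measure of density $\alpha$. Fix a cylinder function
$c$, with $0<c_*\le c\le c^*$, which depends neither on $\eta(0)$ nor on
$\eta(1)$ and satisfies the gradient condition
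\begin{equation}\label{grad}
c(\eta)\,[\eta(0)-\eta(1)]\;=\;h(\eta)-\tau_1h(\eta)
\end{equation}
for some cylinder function $h$. Set $\Phi(\alpha)=E_{\nu_\alpha}[h]$ and
$q=c\,[\eta(0)-\eta(1)]^2$. We write $c_x$, $h_x$, $q_x$ for the translates by
$x$. The model of \cite{fl} is $c=1+a\{\eta(-1)+\eta(2)\}$, $a>-1/2$, for
which $\Phi(\alpha)=\alpha+a\alpha^2$.

Taking the covariance of \eqref{grad} with $\eta(y)$ shows that
$\mathrm{Cov}_{\nu_\alpha}(\eta(y),h)$ vanishes for $y\ne0$ and equals
$\alpha(1-\alpha)E_{\nu_\alpha}[c]$ for $y=0$. The sum of these covariances is
$\alpha(1-\alpha)\Phi'(\alpha)$. Hence $\Phi'(\alpha)=E_{\nu_\alpha}[c]$ lies
in $[c_*,c^*]$, and
\begin{equation}\label{fdt}
E_{\nu_\alpha}[q]\;=\;2\,\mathrm{Cov}_{\nu_\alpha}(\eta(0),h)
\;=\;2\alpha(1-\alpha)\Phi'(\alpha)\;.
\end{equation}

Fix $R,T>0$ and conductances $\xi_x>0$, $x\in\bb T_N$, which may depend on
$N$. Our standing assumption is
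\begin{equation}\label{res}
\sum_{x\in\bb T_N}m_x\;\le\;R\;,\qquad\text{where}\quad m_x=\frac1{N\xi_x}\;.
\end{equation}
Let $\sigma^{y,z}$ exchange the variables $\eta(y)$ and $\eta(z)$, and let
\begin{equation*}
(L_Nf)(\eta)\;=\;\sum_{x\in\bb T_N}\xi_x\,c_x(\eta)\,
\{f(\sigma^{x,x+1}\eta)-f(\eta)\}\;.
\end{equation*}
We denote by $\eta_t$ the process with generator $N^2L_N$, and by $\bb P_\eta$
its law when it starts from $\eta$. We always take $N$ larger than the ranges
of $c$ and $h$. Unless more is indicated, constants $C$ depend only on $c$,
$h$, $R$ and $T$.

A function on $\bb T_N$ is identified with the step function on $\bb T$ which
is constant on the cells $[x/N,(x+1)/N)$. We write $\<\cdot,\cdot\>$ for the
scalar product of $L^2(\bb T)$, and $\|\cdot\|_p$, $\|\cdot\|_{p,T}$ for the
norms of $L^p(\bb T)$, $L^p([0,T]\times\bb T)$. For $G:\bb T_N\to\bb R$ let
\begin{gather*}
\nabla_NG(x)=\frac{G(x+1)-G(x)}{m_x}\;,\qquad
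\bb L_NG(x)=N\{\nabla_NG(x)-\nabla_NG(x-1)\}\;,\\
\mc E_N(G)=-\<G,\bb L_NG\>=\sum_xm_x\nabla_NG(x)^2\;,\qquad
|G|_{1,N}^2=\mc E_N(G)+\<G,1\>^2\;.
\end{gather*}

\subsection{The Boltzmann--Gibbs principle}

Given $\rho^N_0:\bb T_N\to[0,1]$, let $\rho^N_t$ solve
\begin{equation}\label{dhydro}
\partial_t\rho^N\;=\;\bb L_N\Phi(\rho^N)\;.
\end{equation}
By the maximum principle $0\le\rho^N\le1$. Define the fluctuation field and
its dual norm by
\begin{equation*}
Y^N_t(G)=\sqrt N\,\<\eta_t-\rho^N_t,G\>\;,\qquad
\|Y^N_t\|_{-1}=\sup\big\{Y^N_t(G):\ G:\bb T_N\to\bb R,\ |G|_{1,N}\le1\big\}\;.
\end{equation*}
Set $A^N_t=\Phi'(\rho^N_t)$ and
\begin{equation*}
V_x(t,\eta)\;=\;h_x(\eta)-\Phi(\rho^N_t(x))-A^N_t(x)\,[\eta(x)-\rho^N_t(x)]\;.
\end{equation*}
For a given initial configuration and $K\ge0$, let
\begin{equation*}
S_K\;=\;N^{1/3}+\|Y^N_0\|_{-1}^2+K\;.
\end{equation*}

\begin{theorem}\label{tbg}
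There exists a constant $C$ with the following property. Take any $N$, any
conductances satisfying \eqref{res}, any configuration $\eta$, any $\rho^N_0$,
any measurable $F:[0,T]\times\bb T_N\to[-1,1]$ and any $K\ge0$. Then, with
$\bb P_\eta$-probability at least $1-4e^{-K}$,
\begin{equation*}
\sup_{t\le T}\|Y^N_t\|_{-1}^2\;+\;
\sup_{t\le T}\Big|\int_0^t\sum_{x\in\bb T_N}F_s(x)V_x(s,\eta_s)\,ds\Big|
\;\le\;C\,S_K\;.
\end{equation*}
\end{theorem}

A central limit theorem only requires the second term to be $o(\sqrt N)$.

By \eqref{grad}, $N^2L_N\eta(x)=(\bb L_Nh_\cdot)(x)$. Let $M_t(x)$ be the
Dynkin martingale of $\eta_t(x)$, and for $G:[0,T]\times\bb T_N\to\bb R$ put
$M^N_t(G)=N^{-1/2}\sum_x\int_0^tG_s(x)\,dM_s(x)$. This martingale has jumps
bounded by $\{R\,\mc E_N(G_s)/N\}^{1/2}$ and predictable bracket
\begin{equation}\label{qv}
\<M^N(G)\>_t\;=\;\int_0^t\sum_xm_x\,\nabla_NG_s(x)^2\,q_x(\eta_s)\,ds\;.
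\end{equation}
The next result says that the fluctuations are a linear function of the
initial data and of these martingales.

\begin{theorem}\label{tlin}
Fix $1/2<\beta<1$. There exists $\epsilon_0>0$, depending only on $\beta$,
$c$, $h$ and $T$, for which the following holds. In the setting of Theorem
\ref{tbg}, assume that
\begin{equation}\label{prep}
\|\Phi(\rho^N_0)-f\|_\infty\le\epsilon_0\;,\quad\|\bb L_Nf\|_\infty\le\Lambda
\qquad\text{for some } f:\bb T_N\to\bb R\;.
\end{equation}
Let $\psi:[0,T]\times\bb T_N\to[-1,1]$ be measurable, and let $G$ solve
$\partial_sG+A^N\bb L_NG=-\psi$, $G_T=0$. Then, with $\bb P_\eta$-probability
at least $1-4e^{-K}$,
\begin{equation*}
\Big|\int_0^TY^N_s(\psi_s)\,ds-Y^N_0(G_0)-M^N_T(G)\Big|
\;\le\;C(\beta,\Lambda)\,\sqrt N\,(S_K/N)^\beta\;.
\end{equation*}
\end{theorem}

\subsection{The hydrodynamic equation}

Let $W:\bb R\to\bb R$ be strictly increasing and c\`adl\`ag, with
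$W(u+1)-W(u)$ constant, and regard $dW$ as a measure on $\bb T$. We recall
some facts from \cite{fl}. Let $H^1_W$ be the space of functions
$G(u)=G(0)+\int_{(0,u]}g\,dW$ with $g\in L^2(dW)$ and $\int g\,dW=0$. Write
$g=dG/dW$ and $\mc E_W(G)=\int g^2\,dW$. Let $\mc D_W$ consist of those $G$
for which $g$ belongs to the Sobolev space $H^1(\bb T)$, and set
$\mc L_WG=g'$. The operator $\mc L_W$ is self-adjoint in $L^2(\bb T)$, it has
an orthonormal basis of eigenfunctions $e_k$, and
$\<\mc L_WH,G\>=-\int(dH/dW)(dG/dW)\,dW$ for $H\in\mc D_W$, $G\in H^1_W$. For
each $\rho_0:\bb T\to[0,1]$ there is at most one
$\rho:\bb R_+\times\bb T\to[0,1]$ such that
\begin{equation}\label{weak}
\<\rho_t-\rho_0,H\>\;=\;\int_0^t\<\Phi(\rho_s),\mc L_WH\>\,ds
\qquad\text{for all } t>0,\ H\in\mc D_W\;.
\end{equation}

For the limit theorems we assume that, as $N\uparrow\infty$,
\begin{equation}\tag{H1}
\sum_xm_x\delta_{x/N}\to dW\ \text{ weakly on }\bb T\;,\qquad
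\sum_xm_x^2\to\sum_{u\in\bb T}dW(\{u\})^2\;.
\end{equation}
The second condition means that each atom of $dW$ is asymptotically carried by
one bond. It serves only to identify the noise. Hypothesis (H1) holds for
every $W$ with the conductances of \cite{fl},
\begin{equation}\label{flc}
m_x\;=\;W((x+1)/N)-W(x/N)\;.
\end{equation}
More generally, it holds if $u\mapsto\sum_{0\le x<\lfloor uN\rfloor}m_x$
converges to $W-W(0)$ in the Skorohod topology of $[0,1]$. This is almost
surely the case, with $W$ linear, if the $\xi_x^{-1}$ are stationary, ergodic
and integrable. It is also the case for rescaled independent resistances
attracted to a stable law of index less than one, once they are coupled to the
limiting subordinator.

Fix a continuous $\rho_0:\bb T\to[0,1]$, and let $\rho^N_0$ be given by its
averages over the cells. We shall see that $\rho^N$ converges to the solution
$\rho$ of \eqref{weak}, and that $\rho_t$ has bounded variation for $t>0$. On
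the initial state we assume only that
\begin{equation}\tag{H2}
\mf h^N(u):=\sqrt N\int_0^u(\eta_0-\rho^N_0)(v)\,dv\quad
\text{converges in law in $C[0,1]$ to some }\mf h\;.
\end{equation}
The product measures with marginals $\rho^N_0(x)$ satisfy (H2). So do
deterministic configurations which follow $\rho_0$ closely, with $\mf h=0$.

Let $\mc T_W=\{H\in\mc D_W:\mc L_WH\text{ is bounded}\}$, a space which
contains the $e_k$. For $H\in\mc D_W$, let $H^N$ be the function on $\bb T_N$
such that $\<H^N,1\>=\<H,1\>$ and $\bb L_NH^N$ is given by the cell averages
of $\mc L_WH$.

\subsection{The fluctuations}

Let $\mf q(\alpha,\beta)$ be the mean of $q$ under the product measure with
density $\alpha$ on the sites $x\le0$ and density $\beta$ on the sites
$x\ge1$. On the diagonal it is given by \eqref{fdt}. For the rates of
\cite{fl},
\begin{equation*}
\mf q(\alpha,\beta)\;=\;[1+a(\alpha+\beta)]\,(\alpha+\beta-2\alpha\beta)\;.
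\end{equation*}
Let $\mc W$ be a Gaussian white noise on $[0,T]\times\bb T$, independent of
$\mf h$, with intensity $\mf q(\rho_s(u-),\rho_s(u+))\,ds\,dW(u)$. Define
\begin{gather*}
M_t(G)=\int_{[0,t]\times\bb T}\frac{dG_s}{dW}\,d\mc W\;,\\
Y_0(G)=\mf h(1)\<G,1\>-\int_{\bb T}\{\mf h(u)-u\,\mf h(1)\}\frac{dG}{dW}\,dW\;.
\end{gather*}
The last expression is $\int G\,d\mf h$, integrated by parts.

Put $A=\Phi'(\rho)$. For $\psi\in L^2([0,T]\times\bb T)$, Lemma \ref{lenergy}
provides a unique solution $G^\psi$ of $\partial_sG+A\mc L_WG=-\psi$, $G_T=0$.
For $H\in\mc T_W$ and $s\le t$, let $P_{s,t}H=H+G^\psi_s$ with
$\psi=\mb 1_{[0,t]}A\mc L_WH$. This is the solution of the homogeneous
backward equation which equals $H$ at time $t$. Set
\begin{equation*}
Y_t(H)=Y_0(P_{0,t}H)+M_t(P_{\cdot,t}H)\;,\qquad
Y[\psi]=Y_0(G^\psi_0)+M_T(G^\psi)\;.
\end{equation*}
This is the mild solution of \eqref{spde}, and $Y[\psi]$ stands for
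$\int_0^TY_s(\psi_s)\,ds$. By construction it satisfies the weak form
$Y_t(H)=Y_0(H)+Y[\mb 1_{[0,t]}A\mc L_WH]+M_t(H)$.

\begin{theorem}\label{tclt}
Assume {\rm(H1)} and {\rm(H2)}. Let $H_1,\dots,H_n\in\mc T_W$, and let
$\psi^1,\dots,\psi^n$ be bounded measurable functions on $[0,T]\times\bb T$.
Then
\begin{equation*}
\Big(Y^N_\cdot(H^N_i)\,,\ \int_0^TY^N_s(\psi^i_s)\,ds\Big)_{i\le n}
\;\longrightarrow\;\big(Y_\cdot(H_i)\,,\ Y[\psi^i]\big)_{i\le n}
\end{equation*}
in law in $D([0,T],\bb R^n)\times\bb R^n$, and the limit has continuous paths.
Under \eqref{flc}, the same holds with $Y^N_t(H^N_i)$ and $Y^N_s(\psi^i_s)$
replaced by $\sqrt N\<\eta_t-\rho_t,H_i\>$ and
$\sqrt N\<\eta_s-\rho_s,\psi^i_s\>$.
\end{theorem}

As in equilibrium \cite{j,fsv}, the test functions at a fixed time are adapted
to $W$. We obtain arbitrary bounded test functions only after integration in
time.

\begin{theorem}\label{tmdp}
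Assume {\rm(H1)}, and start from deterministic configurations for which
$\|Y^N_0\|_{-1}$ is bounded. Let $a_N\to\infty$ with $a_N=o(\sqrt N)$. For
$H\in\mc T_W$ and $t\le T$, the variables $Y^N_t(H^N)/a_N$ satisfy a large
deviation principle with speed $a_N^2$ and rate function
$y\mapsto\sup_\lambda\{\lambda y-\lambda^2v/2\}$, where $v$ is the variance of
$M_t(P_{\cdot,t}H)$.
\end{theorem}

Section \ref{sback} is deterministic. In Section \ref{sscal} we derive
Theorems \ref{tlin}--\ref{tmdp} from Theorem \ref{tbg} and two propositions.
Theorem \ref{tbg} is proved in Sections \ref{srep} and \ref{sen}, and its
proof does not use Sections \ref{sback} and \ref{sscal}. Section \ref{sdis}
compares $\rho^N$ with $\rho$.

\section{The backward equation}\label{sback}

Let $\mathrm{TV}(G)$ be the total variation of $G$ on the circle. By
Schwarz's inequality, and because $\sum_xm_x\nabla_NG(x)=0$,
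\begin{equation}\label{basic}
\mathrm{TV}(G)^2\le R\,\mc E_N(G)\;,\qquad
\|\nabla_NG\|_\infty\le\|\bb L_NG\|_1\;.
\end{equation}
In particular $\|G\|_\infty\le C|G|_{1,N}$. The same inequalities hold for
$\mc E_W$, $d/dW$ and $\mc L_W$. For a measurable coefficient $a$ with values
in $[c_*,c^*]$, consider
\begin{equation}\label{back}
\partial_sG+a\,\bb L_NG=-\psi\;,\qquad G_T=0\;.
\end{equation}
Let $\mc X$ be the space of $G\in H^1([0,T];L^2(\bb T))\cap L^2([0,T];\mc D_W)$
such that $G_T=0$. By spectral expansion, the finite sums
$\sum_k\phi_k(s)e_k$, with $\phi_k$ smooth and $\phi_k(T)=0$, are dense in
$\mc X$.

\begin{lemma}\label{lenergy}
The solution of \eqref{back} satisfies
\begin{equation*}
\|\partial_sG\|_{2,T}+\|\bb L_NG\|_{2,T}+\sup_{s\le T}|G_s|_{1,N}
\;\le\;C\|\psi\|_{2,T}\;.
\end{equation*}
The equation with $\mc L_W$ in place of $\bb L_N$ has a unique solution in
$\mc X$, which satisfies the analogous bound.
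\end{lemma}

\begin{proof}
Multiplying by $\bb L_NG$ and integrating gives
\begin{equation*}
\frac12\mc E_N(G_s)+\int_s^T\<a\bb L_NG,\bb L_NG\>\,dr
\;=\;-\int_s^T\<\psi,\bb L_NG\>\,dr\;.
\end{equation*}
This bounds $\bb L_NG$ and $\mc E_N(G_s)$. The equation then bounds
$\partial_sG$, and hence $\<G_s,1\>$. The same computation is valid in $\mc X$
by density. For $a\equiv c_*$ the equation is solved by expanding in the
$e_k$. Since the bound is uniform in $a$, the method of continuity yields
existence in general.
\end{proof}

We use a theorem of Lamberton \cite{lam}. Let $\mc A$ generate a symmetric
semigroup on a $\sigma$-finite measure space, which is contractive on $L^r$
for all $1\le r\le\infty$, and let $1<p<\infty$. Then the solution of
$\partial_tf=\mc Af+g$, $f_0=0$, satisfies
$\int_0^T\|\mc Af\|_p^p\,dt\le C\int_0^T\|g\|_p^p\,dt$. The constant can be
chosen independently of the semigroup, since otherwise a direct sum of
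semigroups would contradict the theorem.

\begin{lemma}\label{llp}
For each $2\le p<\infty$ there is $\epsilon_1>0$, depending only on $p$, $c_*$,
$c^*$ and $T$, with the following property. If
$\|a_t-a_s\|_\infty\le\epsilon_1$ whenever $|t-s|\le\delta$, then the solution
of \eqref{back} satisfies
$\|\bb L_NG\|_{p,T}\le C(p,\delta)\|\psi\|_{p,T}$.
\end{lemma}

\begin{proof}
If $a$ does not depend on time, $a\bb L_N$ generates a Markov semigroup which
is symmetric for the weights $1/a(x)$. Lamberton's theorem gives the bound,
with a constant $C_p$ depending only on $p$, $c_*$, $c^*$, $T$. Let
$\epsilon_1=1/(2C_p)$.

In general, take a smooth partition of unity $(\chi_j)$ of $[0,T]$, with
supports of length at most $\delta$, and a point $s_j$ in each support. The
function $G^j=\chi_jG$ vanishes at time $T$ and solves
\begin{equation*}
\partial_sG^j+a_{s_j}\bb L_NG^j
\;=\;-\chi_j\psi+\chi_j'G+(a_{s_j}-a_s)\bb L_NG^j\;.
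\end{equation*}
Absorbing the last term, we get
$\|\bb L_NG^j\|_{p,T}\le2C_p(\|\psi\|_{p,T}+\|\chi_j'G\|_{p,T})$. By Lemma
\ref{lenergy} and \eqref{basic}, $|G|\le C\|\psi\|_{2,T}$. It remains to sum
over $j$.
\end{proof}

\begin{lemma}\label{lreg}
Let $w=\Phi(\rho^N)$. Then $\int_0^\infty\mc E_N(w_t)\,dt\le C$ and, for
$s,t\ge\delta>0$,
\begin{equation*}
\mc E_N(w_t)\le C/\delta\;,\qquad
\|\rho^N_t-\rho^N_s\|_\infty\le C(\delta)\,|t-s|^{1/2}\;.
\end{equation*}
If $\|w_0-f\|_\infty\le\epsilon$ and $\|\bb L_Nf\|_\infty\le\Lambda$, there is
$\delta=\delta(\epsilon,\Lambda)>0$ such that
$\|\rho^N_t-\rho^N_s\|_\infty\le6\epsilon/c_*$ whenever $|t-s|\le\delta$.
\end{lemma}

\begin{proof}
Let $\Psi'=\Phi$, $z=\partial_t\rho^N=\bb L_Nw$ and $y=\<A^Nz,z\>$. Then
\begin{equation*}
\frac d{dt}\<\Psi(\rho^N),1\>=-\mc E_N(w)\;,\qquad
\frac d{dt}\mc E_N(w)=-2y\;.
\end{equation*}
This gives the bounds on $\mc E_N(w)$, and also
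$\int_\delta^\infty y\,dt\le C/\delta$.

Since $z$ has mean zero, \eqref{basic} gives
$\|z\|_\infty^2\le C\mc E_N(A^Nz)$. As $\partial_tz=\bb L_N(A^Nz)$,
\begin{equation*}
y'\;=\;\<\Phi''(\rho^N)z,z^2\>-2\mc E_N(A^Nz)\;\le\;Cy^2-\mc E_N(A^Nz)\;.
\end{equation*}
Thus $y(t)\le y(s)e^{C/\delta}$ for $\delta/2\le s\le\delta\le t$. Averaging
over $s$, we find $y\le C(\delta)$ on $[\delta,\infty)$. Integrating the
differential inequality now gives
$\int_\delta^\infty\|z\|_\infty^2\,dt\le C(\delta)$, which is the H\"older
bound.

Finally, $\partial_t(w-f)=A^N\bb L_N(w-f)+A^N\bb L_Nf$. By the maximum
principle, $\|w_t-f\|_\infty\le\epsilon+c^*\Lambda t$. This proves the last
assertion when $s,t\le2\epsilon/(c^*\Lambda)$. The H\"older bound takes care
of the times $s,t\ge\epsilon/(c^*\Lambda)$.
\end{proof}

We now pass to the limit. A summation by parts gives
\begin{equation}\label{y0}
Y^N_0(G)\;=\;\mf h^N(1)\<G,1\>-\sum_xm_x\nabla_NG(x)
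\Big\{\mf h^N\Big(\frac{x+1}N\Big)-\frac{x+1}N\,\mf h^N(1)\Big\}\;.
\end{equation}
In particular, $\|Y^N_0\|_{-1}\le C\|\mf h^N\|_\infty$.

\begin{lemma}\label{lconv}
Assume {\rm(H1)}, and let $\rho_0$ be continuous.

{\rm(a)} For $H\in\mc D_W$, we have $H^N\to H$ and $\bb L_NH^N\to\mc L_WH$ in
$L^2(\bb T)$, and $\nabla_NH^N\to dH/dW$ uniformly.

{\rm(b)} For every $\epsilon_0>0$ there is $\Lambda$ such that \eqref{prep}
holds for all large $N$.

{\rm(c)} For each $t$, $\rho^N_t\to\rho_t$ in $L^2(\bb T)$, where $\rho$ solves
\eqref{weak}. If $t>0$, then $\rho_t$ has bounded variation.

{\rm(d)} Let $\psi^N\to\psi$ in $L^2([0,T]\times\bb T)$, and let $G^N$ solve
\eqref{back} with $a=A^N$ and forcing $\psi^N$. Then
$\int_0^T\|\nabla_NG^N_s-dG^\psi_s/dW\|_\infty^2\,ds\to0$. If
$\mf h^N\to\mf h$ uniformly, then also $Y^N_0(G^N_0)\to Y_0(G^\psi_0)$.
\end{lemma}

\begin{proof}
(a) Let $g=dH/dW$. By definition of $H^N$,
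\begin{equation}\label{hn}
\nabla_NH^N(x)=g\Big(\frac{x+1}N\Big)-b_N\;,\qquad
b_N=\frac{\sum_xm_x\,g((x+1)/N)}{\sum_xm_x}\;.
\end{equation}
Since $g$ is continuous and $\int g\,dW=0$, we have $b_N\to0$. Hence
$H^N(v)-H^N(u)\to H(v)-H(u)$ when $u$ and $v$ are not atoms of $dW$. The
$H^N$ are uniformly bounded and have the mean of $H$, so they converge in
$L^2$. The convergence of cell averages is standard.

(b) Choose $n$ such that $w_0=\Phi(\rho_0)$ oscillates by less than
$\epsilon_0/4$ on each $[i/n,(i+1)/n]$. Let $\phi_i\ge0$ be a nonzero smooth
function supported in the interior of this interval. Define $f$ by
$f(0)=w_0(0)$ and
\begin{equation*}
\nabla_Nf(x)\;=\;\sum_{i=0}^{n-1}
\frac{w_0((i+1)/n)-w_0(i/n)}{\sum_ym_y\phi_i(y/N)}\;\phi_i(x/N)\;.
\end{equation*}
The denominators converge to $\int\phi_i\,dW>0$, so $\bb L_Nf$ is bounded. For
$x/N\in[i/n,(i+1)/n]$, the value $f(x)$ lies between $w_0(i/n)$ and
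$w_0((i+1)/n)$.

(c) By Lemma \ref{lreg} and \eqref{basic}, on $[\delta,\infty)$ the functions
$\rho^N_t$ are equicontinuous in $t$ and have uniformly bounded variation in
space. Every subsequence therefore has a further subsequence which converges
in $L^2(\bb T)$ for all $t$. Testing \eqref{dhydro} against $H^N$ and using
(a), we see that the limit solves \eqref{weak}. It is thus unique.

(d) Fix $\epsilon>0$, and let $\Gamma=\sum_k\phi_ke_k$ be a finite sum within
$\epsilon$ of $G^\psi$ in $\mc X$. Put $\Gamma^N=\sum_k\phi_ke^N_k$. By (a) and
(c), $(\partial_s+A^N\bb L_N)\Gamma^N$ converges in $L^2$ to
$(\partial_s+A\mc L_W)\Gamma$, which is within $C\epsilon$ of $-\psi$. By
Lemma \ref{lenergy}, for large $N$,
\begin{equation*}
\|\bb L_N(G^N-\Gamma^N)\|_{2,T}+|G^N_0-\Gamma^N_0|_{1,N}\;\le\;C\epsilon\;,
\end{equation*}
and the analogous bound holds for $G^\psi-\Gamma$. Both claims are true for
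$\Gamma^N$ and $\Gamma$, by (a), (H1) and \eqref{y0}. We conclude with
\eqref{basic} and \eqref{y0}, letting $\epsilon\downarrow0$.
\end{proof}

\section{Scaling limit}\label{sscal}

\subsection{Linearization}

If $G$ is absolutely continuous in time, Dynkin's formula and \eqref{dhydro}
give
\begin{equation}\label{dynkin}
\begin{split}
Y^N_t(G_t)\;=\;{}&Y^N_0(G_0)
+\int_0^tY^N_s(\partial_sG_s+A^N_s\bb L_NG_s)\,ds+M^N_t(G)\\
&+\frac1{\sqrt N}\int_0^t\sum_x\bb L_NG_s(x)\,V_x(s,\eta_s)\,ds\;.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{tlin}]
Let $p=1/(1-\beta)$ and $F=\bb L_NG$. If $\epsilon_0$ is small, Lemma
\ref{lreg} shows that $A^N$ satisfies the hypothesis of Lemma \ref{llp}. Hence
$\|F\|_{p,T}\le C(\beta,\Lambda)$. We have to bound the last term of
\eqref{dynkin} at $t=T$. Split $F$ according to whether $|F|\le\lambda$. Apply
Theorem \ref{tbg} to $\lambda^{-1}F\mb 1\{|F|\le\lambda\}$, and use
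$|V_x|\le C$ for the rest. With probability at least $1-4e^{-K}$,
\begin{equation*}
\Big|\int_0^T\sum_xF_s(x)V_x(s,\eta_s)\,ds\Big|
\;\le\;C\lambda S_K+CN\lambda^{1-p}\|F\|_{p,T}^p\;.
\end{equation*}
The choice $\lambda=(N/S_K)^{1/p}$ gives the result.
\end{proof}

In the rest of this section we assume (H1), and the initial configurations are
deterministic with $\|Y^N_0\|_{-1}$ bounded. Constants may depend on this
bound, on $\rho_0$, on the sequence of conductances and on the test functions.
By Lemma \ref{lconv}(b), Theorem \ref{tlin} applies with $\beta=7/8$ for large
$N$. When $K=N^{1/3}$, its error term is $O(N^{-1/12})$.

\subsection{The martingale}

The next proposition is proved in Section \ref{sen}.

\begin{proposition}\label{pqv}
Let $g$ be continuous on $[0,T]\times\bb T$, and let $\epsilon>0$. There is
$\kappa>0$ such that for large $N$, outside an event of probability
$e^{-\kappa N}$,
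\begin{equation*}
\Big|\int_0^T\sum_xm_x\,g_s(x/N)\,q_x(\eta_s)\,ds
-\int_0^T\!\!\int_{\bb T}g_s(u)\,\mf q(\rho_s(u-),\rho_s(u+))\,dW\,ds\Big|
\;\le\;\epsilon\;.
\end{equation*}
\end{proposition}

\begin{lemma}\label{llap}
Let $\Gamma^N$ be deterministic, with
$\sup_{N,s}\mc E_N(\Gamma^N_s)<\infty$. Assume that
$\int_0^T\|\nabla_N\Gamma^N_s-g_s\|^2_\infty\,ds\to0$ for some
$g\in L^2([0,T];C(\bb T))$, and let $v$ be the variance of $\int g\,d\mc W$. If
$\inf_N|a_N|>0$ and $a_N=o(\sqrt N)$, then
\begin{equation*}
\lim_{N\to\infty}\frac1{a_N^2}\log\bb E\big[e^{a_NM^N_T(\Gamma^N)}\big]
\;=\;\frac v2\;.
\end{equation*}
\end{lemma}

\begin{proof}
Write $M=M^N(\Gamma^N)$. By \eqref{qv}, $\<M\>_T\le C$. Approximate $g$ by a
jointly continuous function and apply Proposition \ref{pqv} to its square. We
find that $B=\{|\<M\>_T-v|>\epsilon\}$ has probability at most
$e^{-\kappa N}$ for large $N$.

The jumps of $a_NM$ tend to zero uniformly. Hence the exponential martingale
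is $\exp\{a_NM_t-\mc A_t\}$, where $\mc A_T=(1+o(1))\,a_N^2\<M\>_T/2$ with a
deterministic bound on the $o(1)$. Let $\tilde{\bb P}$ be the law tilted by
this martingale, so that $\bb E[e^{a_NM_T}]=\tilde{\bb E}[e^{\mc A_T}]$. The
same formula with $2a_N$ gives $\bb E[e^{2a_NM_T}]\le e^{Ca_N^2}$. By Schwarz's
inequality, $\tilde{\bb P}[B]\le e^{Ca_N^2-\kappa N/2}$. Since
$0\le\mc A_T\le Ca_N^2$ and $a_N^2=o(N)$, the event $B$ is negligible in
$\tilde{\bb E}[e^{\mc A_T}]$. Let $\epsilon\downarrow0$.
\end{proof}

\subsection{Tightness}

Let $H\in\mc T_W$ and $\psi^N=A^N\bb L_NH^N$, which is uniformly bounded. By
\eqref{dynkin} and Theorem \ref{tbg}, with probability at least $1-4e^{-K}$,
\begin{equation}\label{dec}
\sup_{t\le T}\big|Y^N_t(H^N)-Y^N_0(H^N)-M^N_t(H^N)-Z^N_t\big|
\;\le\;CS_K/\sqrt N\;,
\end{equation}
where $Z^N_t=\int_0^tY^N_s(\psi^N_s)\,ds$.

\begin{lemma}\label{ltight}
The processes $Y^N_\cdot(H^N)$ are tight, and their limit points have
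continuous paths.
\end{lemma}

\begin{proof}
Take $K=N^{1/3}$. The numbers $Y^N_0(H^N)$ are bounded. The martingales
$M^N(H^N)$ have uniformly Lipschitz brackets and vanishing jumps, so they are
tight with continuous limits. It remains to treat $Z^N$.

Let $G^t$ solve \eqref{back} with $a=A^N$ and forcing $\mb 1_{[0,t]}\psi^N$.
Put $\tilde Z_t=Y^N_0(G^t_0)+M^N_T(G^t)$. By Theorem \ref{tlin} and a union
bound, the maximum of $|Z^N_t-\tilde Z_t|$ over the times $t=jT/N$ vanishes in
probability. Between two consecutive such times $Z^N$ varies by at most
$CN^{-1/2}$.

By Lemma \ref{lenergy}, $\sup_r|G^t_r-G^s_r|^2_{1,N}\le C|t-s|$. Thus the
bracket and the squared jumps of $M^N(G^t-G^s)$ are at most $C|t-s|$.
Burkholder's inequality gives $\bb E|\tilde Z_t-\tilde Z_s|^4\le C|t-s|^2$. By
Kolmogorov's criterion, the linear interpolations of $\tilde Z$ along the
times $jT/N$ are tight in $C[0,T]$.
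\end{proof}

\subsection{Identification of the limit}

The last assertion of Theorem \ref{tclt} follows from the first one and from
the next proposition, proved in Section \ref{sdis}.

\begin{proposition}\label{pdis}
Assume \eqref{flc}. For $H\in\mc T_W$ and bounded measurable $\psi$,
\begin{equation*}
\|H-H^N\|_1+\sup_{t\le T}|\<\rho_t-\rho^N_t,H^N\>|
+\Big|\int_0^T\<\rho_s-\rho^N_s,\psi_s\>\,ds\Big|\;=\;O(N^{-3/4})\;.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tclt}]
By Skorohod's representation theorem and conditioning on $\eta_0$, we may
suppose that the initial configurations are deterministic and that
$\mf h^N\to\mf h$ uniformly. Then $\|Y^N_0\|_{-1}$ is bounded. By Lemma
\ref{ltight}, linearity and the Cram\'er--Wold device, it is enough to find
the limit law of
\begin{equation*}
X^N\;=\;\sum_{i=1}^nY^N_{t_i}(H^N_i)+\int_0^TY^N_s(\psi_s)\,ds
\end{equation*}
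for arbitrary $t_i\le T$, $H_i\in\mc T_W$ and bounded $\psi$. In this
expression $\psi$ may be replaced by its cell averages $\psi^N$.

Let $G^N$ solve \eqref{back} with $a=A^N$ and forcing
$\psi^N+\sum_i\mb 1_{[0,t_i]}A^N\bb L_NH^N_i$. This forcing is bounded and
converges in $L^2$. Put $\Gamma^N=G^N+\sum_i\mb 1_{[0,t_i]}H^N_i$, and define
$\Gamma$ in the same way from $A$, $\mc L_W$, $\psi$ and the $H_i$. By
\eqref{dec} and Theorem \ref{tlin},
\begin{equation}\label{lin}
\big|X^N-Y^N_0(\Gamma^N_0)-M^N_T(\Gamma^N)\big|
\;\le\;C\sqrt N\,\{(S_K/N)^{7/8}+S_K/N\}
\end{equation}
with probability at least $1-Ce^{-K}$. For $K=N^{1/3}$ the right-hand side
vanishes as $N\uparrow\infty$.

By Lemma \ref{lconv}, $Y^N_0(\Gamma^N_0)\to Y_0(\Gamma_0)$, and Lemma
\ref{llap} applies with $g=d\Gamma/dW$. Taking $a_N$ constant, we see that
$M^N_T(\Gamma^N)$ converges in law to $M_T(\Gamma)$. Finally,
$Y_0(\Gamma_0)+M_T(\Gamma)=\sum_iY_{t_i}(H_i)+Y[\psi]$ by definition.
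\end{proof}

\begin{proof}[Proof of Theorem \ref{tmdp}]
Use \eqref{lin} with $X^N=Y^N_t(H^N)$ and $K=ba_N^2$. For every $b>0$ the
right-hand side is $o(a_N)$. Since $Y^N_0(\Gamma^N_0)$ is bounded, $X^N/a_N$
and $M^N_T(\Gamma^N)/a_N$ are exponentially equivalent at speed $a_N^2$. The
result follows from Lemma \ref{llap}, applied to the sequences $\lambda a_N$,
and the G\"artner--Ellis theorem.
\end{proof}

\section{Replacement lemma}\label{srep}

In this section $E$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm
with respect to $\nu_{1/2}$. For an interval $I$ of $\bb T_N$ and a function
$\phi$ of the configuration, let
\begin{equation*}
r_I=\sum\xi_x^{-1}\;,\qquad
D_I(\phi)=\sum\xi_x\|\phi\circ\sigma^{x,x+1}-\phi\|^2\;,\qquad
d_I(\phi)=\sqrt{r_I\,D_I(\phi)}\;,
\end{equation*}
where the sums run over the bonds $\{x,x+1\}$ inside $I$. Let $D(\phi)$ be the
second sum taken over all bonds, so that
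$-E[\phi L_N\phi]\ge(c_*/2)D(\phi)$. Let $\theta_I$ be the density of
particles in $I$, and let $\mc F_I$ be the $\sigma$-algebra generated by
$\theta_I$ and the configuration outside $I$.

\begin{lemma}\label{lstat}
Let $I$ have $n$ sites, let $y,z\in I$, and let $J\subset I$ have at least
$n/2$ sites. For every $\phi$,
\begin{gather}
\|\phi\circ\sigma^{y,z}-\phi\|\;\le\;2d_I(\phi)\;,\label{move}\\
\|\phi-E[\phi|\mc F_I]\|^2\;\le\;n\,d_I(\phi)^2\;,\label{poinc}\\
\|(\theta_J-\theta_I)\phi\|^2\;\le\;4d_I(\phi)^2+2\|\phi\|^2/n\;.\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
The exchange $\sigma^{y,z}$ is a product of nearest-neighbor exchanges which
uses each bond of $I$ at most twice. The triangle and Schwarz inequalities
give \eqref{move}. The operator $\sum_{y<z}(\sigma^{y,z}-1)$ on $n$ sites has
spectral gap $n$ for each number of particles between $1$ and $n-1$ \cite{ds}.
Hence the left-hand side of \eqref{poinc} is at most
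$(2n)^{-1}\sum_{y<z}\|\phi\circ\sigma^{y,z}-\phi\|^2$, and we apply
\eqref{move}.

For \eqref{hardy}, write
\begin{equation*}
X\;:=\;\theta_J-\theta_I\;=\;\frac1{n|J|}\sum_{y\in J,\,z\in I\setminus J}
[\eta(y)-\eta(z)]\;.
\end{equation*}
Fix $y$, $z$, and let a prime denote composition with $\sigma^{y,z}$. Then
$|X-X'|\le2/n$ and
\begin{equation*}
X\phi^2-X'\phi'^2\;=\;(\phi-\phi')(X\phi+X'\phi')+(X-X')\phi\phi'\;.
\end{equation*}
Therefore
\begin{align*}
E\big[(\eta(y)-\eta(z))X\phi^2\big]
&=\tfrac12E\big[(\eta(y)-\eta(z))(X\phi^2-X'\phi'^2)\big]\\
&\le2d_I(\phi)\|X\phi\|+\|\phi\|^2/n\;.
\end{align*}
Summing over $y$ and $z$ bounds $\|X\phi\|^2$ by the same expression, and
\eqref{hardy} follows.
\end{proof}

\begin{lemma}\label{lfk}
Let $\Psi_s(\eta)$ be bounded and measurable, and let $b>0$. Suppose that
$E[\Psi_s\phi^2]\le b'+bD(\phi)$ for all $s$ and all $\phi$ with $\|\phi\|=1$.
Then, for every $\eta$ and $t$,
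\begin{equation*}
\bb P_\eta\Big[\int_0^t\Psi_s(\eta_s)\,ds>b't+\frac{6b}{c_*N}\Big]
\;\le\;e^{-2N}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\lambda=c_*N^2/(2b)$. The largest eigenvalue of $N^2L_N+\lambda\Psi_s$ is
at most $\lambda b'$. By the Feynman--Kac formula \cite[Appendix 1.7]{kl}, the
mean of $\exp\{\lambda\int_0^t(\Psi_s-b')\,ds\}$ under the process started
from $\nu_{1/2}$ is at most one. Each configuration has mass $2^{-N}$, so the
probability in question is at most $2^Ne^{-3N}$.
\end{proof}

We now cut the circle in a way adapted to the medium. Let
$\ell=\lceil N^{2/3}\rceil$, and put $s(x)=\sum_{0\le z<x}(1+\xi_z^{-1})$ for
$0\le x<N$. The \emph{blocks} are the nonempty sets
$\{x:j\ell\le s(x)<(j+1)\ell\}$. Each block $B$ is an interval with
\begin{equation}\label{blocks}
|B|\le\ell\;,\qquad r_B\le\ell\;,
\end{equation}
and by \eqref{res} there are at most $CN/\ell$ blocks. Let $\theta_x$ be the
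density of particles in the block which contains $x$.

\begin{proposition}\label{prep1}
Let $U_x(s,\eta)$, $x\in\bb T_N$, be measurable functions bounded by $C_0$,
such that $U_x$ depends only on the sites within distance $k_0$ of $x$. Put
$\tilde U_x(s,\alpha)=E_{\nu_\alpha}[U_x(s,\cdot)]$, and let $\tilde U_x'$ be
its derivative in $\alpha$. For every $\eta$ and $0<\epsilon\le1$, with
$\bb P_\eta$-probability at least $1-e^{-N}$, we have for all $t\le T$
\begin{equation*}
\int_0^t\sum_x\big\{U_x(s,\eta_s)-\tilde U_x(s,\theta_x)\big\}\,ds
\;\le\;\epsilon\int_0^t\sum_x\tilde U_x'(s,\theta_x)^2\,ds
+\frac C\epsilon\,N^{1/3}\;.
\end{equation*}
Here $\theta_x$ is evaluated at $\eta_s$, and $C$ also depends on $C_0$ and
$k_0$.
\end{proposition}

\begin{proof}
We omit $s$. It is enough to show that, for $\|\phi\|=1$,
\begin{equation}\label{static}
\sum_xE\big[\{U_x-\tilde U_x(\theta_x)\}\phi^2\big]
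\;\le\;\epsilon\sum_x\|\tilde U_x'(\theta_x)\phi\|^2
+\frac{CN}\ell+\frac{C\ell^2}\epsilon D(\phi)\;.
\end{equation}
Indeed, since $N/\ell$ and $\ell^2/N$ are of order $N^{1/3}$, Lemma \ref{lfk}
then gives the claim at the $N$ times $jT/N$, outside an event of probability
$Ne^{-2N}\le e^{-N}$. Between two such times the integrals change by at most
$C$.

At most $CN/\ell$ sites $x$ are such that $I_0=[x-k_0,x+k_0]$ is not contained
in the block of $x$. They contribute at most $CN/\ell$ to \eqref{static}. Fix
any other site $x$, with block $B$, and drop the index $x$.

\smallskip\noindent\emph{Step 1: one scale.}
Choose intervals $I_0\subset I_1\subset\dots\subset I_{\bar k}=B$ of sizes
$n_k=\min\{2^kn_0,|B|\}$, where $n_0=2k_0+1$ and $\bar k$ is the first index
with $n_k=|B|$. Put
\begin{equation*}
v_{-1}=U\;,\quad v_k=E[U|\mc F_{I_k}]\;,\quad\Delta_k=v_{k-1}-v_k\;,\quad
d_k=d_{I_k}(\phi)\;,\quad b_k=|\tilde U'(\theta_{I_k})|\;.
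\end{equation*}
The $\sigma$-algebras $\mc F_{I_k}$ decrease, so
$E[\Delta_k|\mc F_{I_k}]=0$. Comparing sampling with and without replacement,
we have $|v_k-\tilde U(\theta_{I_k})|\le C/n_k$. Also, $\tilde U$ is a bounded
polynomial of degree at most $n_0$, so $|\tilde U''|\le C$. For $k\ge1$ and
$X_k=\theta_{I_{k-1}}-\theta_{I_k}$, Taylor's formula gives
\begin{equation}\label{delta}
|\Delta_k|\;\le\;C\{b_k|X_k|+X_k^2+n_k^{-1}\}\;.
\end{equation}
We claim that
\begin{equation}\label{one}
\big|E[\Delta_k\phi^2]\big|\;\le\;C\big\{\|b_k\phi\|+n_k^{-1/2}+d_k\big\}\,d_k\;.
\end{equation}
Write $\phi=\bar\phi+\hat\phi$ with $\bar\phi=E[\phi|\mc F_{I_k}]$. Then
\begin{equation*}
E[\Delta_k\phi^2]\;=\;2E[\Delta_k\bar\phi\hat\phi]+E[\Delta_k\hat\phi^2]\;,
\end{equation*}
and $\|\hat\phi\|^2\le n_kd_k^2$ by \eqref{poinc}. This proves \eqref{one} for
$k=0$, as $\Delta_0$ and $n_0$ are bounded.

Let $k\ge1$. Since $b_k$ is $\mc F_{I_k}$-measurable, both
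$\|b_k\bar\phi\|$ and $\|b_k\hat\phi\|$ are at most $\|b_k\phi\|$. Given
$\mc F_{I_k}$, the variable $X_k$ is the centered mean of at least $n_k/2$
draws without replacement. Its second and fourth moments are thus at most
$C/n_k$ and $C/n_k^2$. By \eqref{delta},
\begin{equation*}
\|\Delta_k\bar\phi\|\;\le\;Cn_k^{-1/2}\{\|b_k\phi\|+n_k^{-1/2}\}\;,
\end{equation*}
which bounds the first term as required. For the second one, note that
$d_{I_k}(\hat\phi)=d_k$. By \eqref{hardy} and \eqref{poinc},
$\|X_k\hat\phi\|^2\le6d_k^2$. Hence, by \eqref{delta},
\begin{equation*}
E[|\Delta_k|\hat\phi^2]\;\le\;C\big\{\|b_k\hat\phi\|\,\|X_k\hat\phi\|
+\|X_k\hat\phi\|^2+\|\hat\phi\|^2/n_k\big\}
\;\le\;C\{\|b_k\phi\|+d_k\}\,d_k\;.
\end{equation*}
This proves \eqref{one}.

\smallskip\noindent\emph{Step 2: sum over the scales.}
Let $d=\sum_kd_k$. By \eqref{hardy},
\begin{equation*}
\|b_k\phi\|\;\le\;\|b_{\bar k}\phi\|+C\sum_{j>k}\|X_j\phi\|
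\;\le\;\|b_{\bar k}\phi\|+C\{n_k^{-1/2}+d\}\;.
\end{equation*}
We sum \eqref{one} over $k$ and use $n_k\ge2^{k-1}$. This gives
\begin{equation}\label{site}
E\big[\{U-\tilde U(\theta_B)\}\phi^2\big]\;\le\;
\epsilon\|b_{\bar k}\phi\|^2+\frac C\epsilon\,d^2
+C\sum_k2^{-k/2}d_k+\frac C{|B|}\;.
\end{equation}

\smallskip\noindent\emph{Step 3: sum over the sites.}
Restore the dependence on $x$, with $I_k(x)$ empty for $k>\bar k(x)$. Only
indices with $2^k\le2\ell$ occur, and a bond lies in at most $C2^k$ of the
intervals $I_k(x)$. Therefore
\begin{equation*}
\sum_xD_{I_k(x)}(\phi)\le C2^kD(\phi)\;,\qquad
\sum_xr_{I_k(x)}\le C2^kN\;,\qquad r_{I_k(x)}\le\ell\;,
\end{equation*}
where we used \eqref{res} and \eqref{blocks}. The first and third bounds, with
Minkowski's inequality, give
\begin{equation*}
\Big(\sum_xd(x)^2\Big)^{1/2}\;\le\;C\sum_k\sqrt{\ell\,2^kD(\phi)}
\;\le\;C\ell\sqrt{D(\phi)}\;.
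\end{equation*}
The first and second, with Schwarz's inequality, give
\begin{equation*}
\sum_k2^{-k/2}\sum_xd_k(x)\;\le\;C\sum_k\sqrt{2^kND(\phi)}
\;\le\;C\sqrt{\ell ND(\phi)}\;\le\;C\Big\{\frac N\ell+\ell^2D(\phi)\Big\}\;.
\end{equation*}
The terms $1/|B|$ add up to at most the number of blocks. Summing \eqref{site}
over $x$ yields \eqref{static}.
\end{proof}

\section{Energy estimate}\label{sen}

Let
\begin{equation*}
\Theta_t\;=\;\int_0^t\sum_x\{\theta_x(\eta_s)-\rho^N_s(x)\}^2\,ds\;.
\end{equation*}
Theorem \ref{tbg} is a consequence of the following bound.

\begin{proposition}\label{pen}
For every $\eta$, $\rho^N_0$ and $K\ge0$, with $\bb P_\eta$-probability at
least $1-2e^{-K}$,
\begin{equation*}
\sup_{t\le T}\|Y^N_t\|_{-1}^2+\Theta_T\;\le\;CS_K\;.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tbg}]
We may assume $K\le N$, since the quantities to be estimated are always at
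most $CN$. With $r=\rho^N_s(x)$, the mean of $V_x$ under $\nu_\alpha$ is
$\Phi(\alpha)-\Phi(r)-\Phi'(r)(\alpha-r)$. This function and the square of its
derivative are bounded in absolute value by $C(\alpha-r)^2$. Apply Proposition
\ref{prep1} to $U_x=\pm F_s(x)V_x$, with $\epsilon=1$. Outside an event of
probability $2e^{-N}$,
\begin{equation*}
\sup_{t\le T}\Big|\int_0^t\sum_xF_s(x)V_x(s,\eta_s)\,ds\Big|
\;\le\;C\Theta_T+CN^{1/3}\;.
\end{equation*}
Proposition \ref{pen} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pen}]
Let $\omega=\eta_t-\rho^N_t$ and $\bar\omega=\<\omega,1\>$. Both dynamics
conserve mass, so $\bar\omega$ is a deterministic constant. Define the height
$\zeta$ and its energy $Q$ by
\begin{equation*}
\zeta(x-1)-\zeta(x)=\omega(x)-\bar\omega\;,\qquad\sum_xm_x\zeta(x)=0\;,\qquad
Q=\frac1N\sum_xm_x\zeta(x)^2\;.
\end{equation*}
A summation by parts gives
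\begin{equation*}
Y^N_t(G)\;=\;\sqrt N\,\bar\omega\,\<G,1\>
+\frac1{\sqrt N}\sum_xm_x\zeta(x)\nabla_NG(x)\;,
\end{equation*}
so that $\|Y^N_t\|_{-1}^2=Q_t+N\bar\omega^2$. As $|\zeta|\le N$, this is at
most $CN$, and we may assume $K\le N$.

Let $\bar m=\sum_xm_x$. A jump across $\{x,x+1\}$ occurs at rate $Nq_x/m_x$.
It adds $\pm(\mb 1_{\{x\}}-m_x/\bar m)$ to $\zeta$, with the sign of
$\eta(x)-\eta(x+1)$. It therefore changes $Q$ by
\begin{equation}\label{jump}
\frac{m_x}N\Big\{\pm2\zeta(x)+1-\frac{m_x}{\bar m}\Big\}\;.
\end{equation}
Between jumps, $\partial_t\zeta=N\nabla_Nw$, where $w=\Phi(\rho^N)$. By
\eqref{grad} and a summation by parts,
\begin{align*}
(\partial_t+N^2L_N)Q\;&\le\;\sum_xq_x
+2\sum_x\zeta(x)\big\{[h_x-w(x)]-[h_{x+1}-w(x+1)]\big\}\\
&=\;\sum_xU_x\;,
\end{align*}
where
\begin{equation*}
U_x\;=\;q_x-2\,[\eta(x)-\rho^N_t(x)-\bar\omega]\,[h_x-w_t(x)]\;.
\end{equation*}
The conductances have disappeared, and $U_x$ is a bounded local function.

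We compute its mean under $\nu_\alpha$. By \eqref{fdt}, the mean of $q_x$
cancels twice the covariance of $\eta(x)$ and $h_x$. With $r=\rho^N_t(x)$, we
are left with
\begin{equation*}
\tilde U_x(\alpha)\;=\;-2(\alpha-r-\bar\omega)\,[\Phi(\alpha)-\Phi(r)]\;.
\end{equation*}
Consequently
\begin{equation*}
\tilde U_x(\alpha)\le-c_*(\alpha-r)^2+C\bar\omega^2\;,\qquad
\tilde U_x'(\alpha)^2\le C\{(\alpha-r)^2+\bar\omega^2\}\;.
\end{equation*}
Apply Proposition \ref{prep1} with a small constant $\epsilon$. With
probability at least $1-e^{-N}$, for all $t\le T$,
\begin{equation}\label{drift}
\int_0^t\sum_xU_x\,ds\;\le\;-\frac{c_*}2\Theta_t+CN\bar\omega^2+CN^{1/3}\;.
\end{equation}

Let $\mc M_t$ be the Dynkin martingale of $Q_t$. By \eqref{jump} its jumps are
at most $3R$, and its bracket grows at rate at most
\begin{equation*}
\frac CN\sum_xm_x\{\zeta(x)^2+1\}\;\le\;C(Q+1)\;.
\end{equation*}
Hence $\exp\{\mc M_t-C\int_0^t(Q_s+1)\,ds\}$ is a supermartingale if $C$ is
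large. With probability at least $1-e^{-K}$, we thus have
$\mc M_t\le K+C\int_0^t(Q_s+1)\,ds$ for all $t$. Together with \eqref{drift},
this gives
\begin{equation*}
Q_t+\frac{c_*}2\Theta_t\;\le\;CS_K+C\int_0^tQ_s\,ds\;,\qquad t\le T\;.
\end{equation*}
Gronwall's lemma concludes the proof.
\end{proof}

We turn to the bracket. It is weighted by $dW$, so a single bond may give a
macroscopic contribution, and we have to average separately on its two sides.

\begin{proof}[Proof of Proposition \ref{pqv}]
Constants may depend on $g$. Fix $0<\delta<1/2$ and let
$k=\lfloor\delta N\rfloor$. Put $J^-_x=[x-k+1,x]$ and $J^+_x=[x+1,x+k]$, and
let $\theta^\pm_x$ be the densities in these intervals. Define
\begin{equation*}
\gamma_N\;=\;\sum_{0<|y-x|\le k}m_xm_y\;,
\end{equation*}
where $|y-x|$ is the distance on $\bb T_N$. By (H1), $\limsup_N\gamma_N$ is at
most the mass of $\{0<|u-v|\le\delta\}$ under $dW\otimes dW$. This mass
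vanishes as $\delta\downarrow0$.

We first replace $q_x$ by $\mf q(\theta^-_x,\theta^+_x)$. Suppose that $q$
depends on the sites of $[-k_0+1,k_0]$. Choose uniformly an ordered
$k_0$-tuple of distinct sites in $J^-_x$, and independently another one in
$J^+_x$. The value of $q$ on these $2k_0$ sites is $q_x\circ\pi$, where $\pi$
is a product of at most $2k_0$ exchanges, each inside $J^-_x$ or inside
$J^+_x$. Its average over the tuples is
$\mf q(\theta^-_x,\theta^+_x)+O(1/k)$. By \eqref{move}, for $\|\phi\|=1$,
\begin{equation*}
\big|E[(q_x-q_x\circ\pi)\phi^2]\big|\;\le\;C\|\phi-\phi\circ\pi^{-1}\|
\;\le\;C\Big(ND(\phi)\sum_{y:\,0<|y-x|\le k}m_y\Big)^{1/2}\;.
\end{equation*}
The bond $\{x,x+1\}$ itself is not used. Summing over $x$, we get
\begin{equation*}
\Big|\sum_xm_xg_s(x/N)\,E\big[\{q_x-\mf q(\theta^-_x,\theta^+_x)\}\phi^2\big]\Big|
\;\le\;C\sqrt{\gamma_N}\,\{1+ND(\phi)\}+C/k\;.
\end{equation*}
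By Lemma \ref{lfk}, the replacement changes the time integral by at most
$C(\sqrt{\gamma_N}+1/k)$, outside an event of probability $2e^{-2N}$.

Next we replace $\theta^\pm_x$ by the average of $\rho^N_s$ over $J^\pm_x$.
Each of these intervals is a union of blocks and of at most two pieces of
blocks. Uniformly in $x$, the error is therefore at most
$k^{-1}\{4\ell+\sum_y|\theta_y-\rho^N_s(y)|\}$. Its time integral is at most
$C\delta^{-1}\{\ell/N+(\Theta_T/N)^{1/2}\}$. By Proposition \ref{pen} with
$K=\kappa'N$, this is at most $C\delta^{-1}(\sqrt{\kappa'}+o(1))$, outside an
event of probability $2e^{-\kappa'N}$.

The remaining expression is deterministic. Let $\rho^{\delta,\pm}_s(u)$ be the
averages of $\rho_s$ over $(u,u+\delta)$ and $(u-\delta,u)$. These are
continuous functions of $u$. By Lemma \ref{lconv}(c) and (H1), the expression
converges to
\begin{equation*}
\int_0^T\!\!\int_{\bb T}g_s(u)\,
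\mf q\big(\rho^{\delta,-}_s(u),\rho^{\delta,+}_s(u)\big)\,dW\,ds\;.
\end{equation*}
As $\rho_s$ has bounded variation, $\rho^{\delta,\pm}_s(u)\to\rho_s(u\pm)$ for
every $u$ when $\delta\downarrow0$. It remains to choose $\delta$ small and
then $\kappa'$ small.
\end{proof}

\section{Discretization of \eqref{hydro}}\label{sdis}

In this section we assume \eqref{flc} and prove Proposition \ref{pdis}.
Constants may depend on $W$, $\rho_0$, $H$ and $\psi$. Let $p=12$ and
$1/p'=1-1/p$.

We start with $H-H^N$. Since $dH/dW$ is Lipschitz, $b_N=O(1/N)$ in \eqref{hn},
and the increments of $H^N(x)$ and of $H(x/N)$ differ by $O(m_x/N)$. The
function $H$ has bounded variation and the same mean as $H^N$. It follows that
$\|H-H^N\|_1\le C/N$.

We need some regularity of $w=\Phi(\rho)$. By Lemmas \ref{lconv}(b) and
\ref{lreg}, for each $\epsilon>0$ there is $\delta>0$ such that
$\|\rho^N_t-\rho^N_s\|_\infty\le\epsilon$ for $|t-s|\le\delta$ and $N$ large.
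The limit $\rho$ inherits this property. The function $f=t\,\Phi(\rho^N_t)$
vanishes at $t=0$ and solves $\partial_tf-A^N\bb L_Nf=\Phi(\rho^N)$. After
time reversal, Lemma \ref{llp} gives $\|t\,\partial_t\rho^N\|_{p,T}\le C$.
Hence
\begin{equation}\label{dt}
\|t\,\partial_t\rho\|_{p,T}\;\le\;C\;.
\end{equation}
By \eqref{weak} and self-adjointness, $w_t\in\mc D_W$ and
$\mc L_Ww_t=\partial_t\rho_t$ for almost every $t$. As in Lemma \ref{lreg},
$\int_0^T\mc E_W(w_t)\,dt\le C$.

For $G:\bb T_N\to\bb R$, let $\tilde G\in H^1_W$ be given by
\begin{equation*}
\tilde G(u)\;=\;G(x)+\nabla_NG(x)\,\{W(u)-W(x/N)\}\;,\qquad
x/N\le u\le(x+1)/N\;.
\end{equation*}
Then $\mc E_W(\tilde G)=\mc E_N(G)$, and
$\|G-\tilde G\|_r\le N^{-1/r}\mathrm{TV}(G)$ for $r\ge1$. Moreover,
\begin{equation*}
\<\partial_t\rho,\tilde G\>\;=\;-\int\frac{dw}{dW}\frac{d\tilde G}{dW}\,dW
\;=\;\frac1N\sum_xw(x/N)\,\bb L_NG(x)\;.
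\end{equation*}
Let $\hat\rho_t$ be given by the cell averages of $\rho_t$. Since $\Phi$ is
monotone, $|w(x/N)-\Phi(\hat\rho(x))|$ is at most the oscillation of $w$ on
the cell of $x$. Define the consistency error
$\mc R_t(G)=\<\partial_t\rho_t,G\>-\<\Phi(\hat\rho_t),\bb L_NG\>$. By
H\"older's inequality and \eqref{basic},
\begin{equation}\label{cons}
|\mc R_t(G)|\;\le\;CN^{-1/p'}\big\{\|\partial_t\rho_t\|_p\,\mc E_N(G)^{1/2}
+\mc E_W(w_t)^{1/2}\|\bb L_NG\|_p\big\}\;.
\end{equation}

Let $z=\hat\rho-\rho^N$, so that $z_0=0$, and let $t_0=N^{-2}$. For
$t\le t_0$, the bounds on the time integrals of $\mc E_W(w)$ and
$\mc E_N(\Phi(\rho^N))$ give
\begin{equation}\label{layer}
\begin{split}
|\<z_t,G\>|\;&\le\;|\<\rho_t-\rho_0,\tilde G\>|+\|G-\tilde G\|_1
+|\<\rho^N_t-\rho^N_0,G\>|\\
&\le\;CN^{-1}\mc E_N(G)^{1/2}\;.
\end{split}
\end{equation}

For later times, write $\Phi(\hat\rho)-\Phi(\rho^N)=az$ with
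$a=\int_0^1\Phi'(\rho^N+rz)\,dr$. This coefficient satisfies the hypothesis of
Lemma \ref{llp}, with $\delta$ independent of $N$. Fix $t_0\le t\le T$. Let
$G$ solve $\partial_sG+a\bb L_NG=-\psi^N$ on $[0,t]$, with $G_t=H^N$, where
$\psi^N$ denotes the cell averages of $\psi$. Lemmas \ref{lenergy} and
\ref{llp}, applied to $G-H^N$ extended by zero after time $t$, bound
$\sup_s\mc E_N(G_s)$ and $\int_0^t\|\bb L_NG_s\|_p^p\,ds$. Differentiating
$\<z_s,G_s\>$, we obtain
\begin{equation*}
\<z_t,H^N\>+\int_{t_0}^t\<z_s,\psi^N_s\>\,ds
\;=\;\<z_{t_0},G_{t_0}\>+\int_{t_0}^t\mc R_s(G_s)\,ds\;.
\end{equation*}
By \eqref{dt} and H\"older's inequality,
$\int_{t_0}^T\|\partial_s\rho_s\|_p\,ds\le Ct_0^{-1/p}=CN^{2/p}$. In view of
\eqref{cons} and \eqref{layer}, the right-hand side above is at most
$CN^{-1+3/p}=CN^{-3/4}$ in absolute value.

Taking $\psi=0$, and using \eqref{layer} for $t\le t_0$, we get the bound on
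$\<\rho_t-\rho^N_t,H^N\>=\<z_t,H^N\>$. Taking $H=0$ and $t=T$, we get the bound
on $\int_0^T\<z_s,\psi_s\>\,ds$. Finally,
\begin{equation*}
\int_0^T\|\rho_s-\hat\rho_s\|_1\,ds\;\le\;\frac1N\int_0^T\mathrm{TV}(\rho_s)\,ds
\;\le\;\frac CN\;.
\end{equation*}
This proves Proposition \ref{pdis}. \qed

\begin{thebibliography}{99}

\bibitem{cy} C.-C. Chang, H.-T. Yau, {\em Fluctuations of one dimensional
Ginzburg--Landau models in nonequilibrium}. Comm. Math. Phys. {\bf 145},
209--234 (1992).

\bibitem{ds} P. Diaconis, M. Shahshahani, {\em Time to reach stationarity in
the Bernoulli--Laplace diffusion model}. SIAM J. Math. Anal. {\bf 18},
208--218 (1987).

\bibitem{dmow} D. Dizdar, G. Menz, F. Otto, T. Wu, {\em The quantitative
hydrodynamic limit of the Kawasaki dynamics}. arXiv:1807.09850.

\bibitem{efgnt} D. Erhard, T. Franco, P. Gon\c calves, A. Neumann, M. Tavares,
{\em Non-equilibrium fluctuations for the SSEP with a slow bond}.
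arXiv:1809.04367.

\bibitem{fjl} A. Faggionato, M. Jara, C. Landim, {\em Hydrodynamic behavior of
one dimensional subdiffusive exclusion processes with random conductances}.
Probab. Theory Related Fields {\bf 144}, 633--667 (2009).

\bibitem{fsv} J. Farfan, A. B. Simas, F. J. Valentim, {\em Equilibrium
fluctuations for gradient exclusion processes with conductances in random
environments}. arXiv:0911.4394.

\bibitem{fl} T. Franco, C. Landim, {\em Hydrodynamic limit of gradient
exclusion processes with conductances}. Arch. Ration. Mech. Anal. {\bf 195},
409--439 (2010).

\bibitem{gj} P. Gon\c calves, M. Jara, {\em Nonlinear fluctuations of weakly
asymmetric interacting particle systems}. Arch. Ration. Mech. Anal. {\bf 212},
597--644 (2014).

\bibitem{govw} N. Grunewald, F. Otto, C. Villani, M. G. Westdickenberg, {\em A
two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic
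limit}. Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 45}, 302--351 (2009).

\bibitem{j} M. Jara, {\em Current and density fluctuations for interacting
particle systems with anomalous diffusive behavior}. arXiv:0901.0229.

\bibitem{jl} M. Jara, C. Landim, {\em Quenched nonequilibrium central limit
theorem for a tagged particle in the exclusion process with bond disorder}.
Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 44}, 341--361 (2008).

\bibitem{jm} M. Jara, O. Menezes, {\em Non-equilibrium fluctuations of
interacting particle systems}. arXiv:1810.09526.

\bibitem{kl} C. Kipnis, C. Landim, {\em Scaling limits of interacting particle
systems}. Springer-Verlag, Berlin, 1999.

\bibitem{kov} C. Kipnis, S. Olla, S. R. S. Varadhan, {\em Hydrodynamics and
large deviation for simple exclusion processes}. Comm. Pure Appl. Math.
{\bf 42}, 115--137 (1989).

\bibitem{lam} D. Lamberton, {\em \'Equations d'\'evolution lin\'eaires
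associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}.
J. Funct. Anal. {\bf 72}, 252--262 (1987).

\bibitem{ls} C. Landim, S. Sethuraman, {\em Non-equilibrium fluctuations of
gradient exclusion processes in dimension $d\le3$}. arXiv:2609.37897.

\bibitem{xz} X. Xue, L. Zhao, {\em Moderate deviations for the SSEP with a
slow bond}. arXiv:2005.14393.

\end{thebibliography}

\end{document}
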